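\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\be}{\mathbf e}
\newcommand{\one}{\mathbf 1}
\newcommand{\cU}{\mathcal U}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\qdeg}{qdeg}

\title[No rank jumps in dimensional regularization]{No rank jumps for Feynman integrals\\ in dimensional regularization}
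\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the holonomic rank of the $A$-hypergeometric system of a Feynman
integral. For every bridgeless graph, all masses and momenta for which the
integral is not scaleless, and all propagator powers, we prove that the rank
equals the normalized volume for all but finitely many values of the
space-time dimension. Earlier results gave this equality through the
Cohen--Macaulay property, which requires hypotheses on the kinematics and
can fail.

\medskip\noindent
The finitely many exceptions cannot be removed. For each $n\ge3$ we give a
one-loop graph with $n$ edges whose system in dimension four has rank
exceeding the volume by $2^{n-2}-1$. Both results come from locating the
holes of the underlying semigroup.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
A Feynman integral depends on masses and momenta, on one exponent $\nu_i$
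for each edge of a graph, and on the dimension $D$ of space-time. It often
diverges at $D=4$. In \emph{dimensional regularization} one therefore treats
$D$ as a complex variable, computes for general $D$, and expands around
$D=4$ at the very end. Lee and Pomeransky \cite{LP} wrote the integral, up
to Gamma factors, as
\begin{equation}\label{eq:LP}
\int_{\RR_{>0}^n}x^{\nu}\,\cG(x)^{-D/2}\,\frac{dx_1}{x_1}\cdots\frac{dx_n}{x_n}
\end{equation}
for a polynomial $\cG$. As de la Cruz \cite{dlC} and Klausen \cite{Kla}
pointed out, this makes it an $A$-hypergeometric function of the
coefficients of $\cG$. It can then be expanded in a basis of hypergeometric
series, provided one knows how many series a basis has. That number is the
subject of this article. We look at a small graph before giving the
definitions.

\begin{example}
For two vertices joined by two edges of masses $m_1,m_2$, with squared
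incoming momentum $s$, one has
\[
\cG=x_1+x_2+m_1^2x_1^2+(m_1^2+m_2^2-s)\,x_1x_2+m_2^2x_2^2 .
\]
Recording the exponents under a row of ones gives
\[
A=\begin{pmatrix}1&1&1&1&1\\1&0&2&1&0\\0&1&0&1&2\end{pmatrix}.
\]
If $s=m_1^2+m_2^2$ and both masses are nonzero, the fourth column
disappears. The convex hull of the columns and the lattice they generate
stay the same, but $(1,1,1)$ is no longer a sum of columns. So special
kinematics can create holes in the semigroup $\NN A$.
\end{example}

\noindent
Let $\Gamma$ be a connected graph with edge set $[n]=\{1,\dots,n\}$,
$n\geq1$. Self-loops and multiple edges are allowed. We assume throughout
that $\Gamma$ has no bridge, since a bridge only contributes a rational
factor to the momentum space integral. A \emph{$2$-forest} is a spanning
forest with two components. Put
\[
\cU=\sum_{T}\prod_{i\notin T}x_i,\qquad
\cF=\cU\cdot\sum_{i=1}^n m_i^2x_i-\sum_{\varphi}s(\varphi)\prod_{i\notin\varphi}x_i,
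\qquad \cG=\cU+\cF,
\]
where $T$ runs over spanning trees and $\varphi$ over $2$-forests. Here
$m_i$ is the mass of edge $i$, and $s(\varphi)$ is the square of the
momentum flowing between the two components of $\varphi$. We allow
\emph{arbitrary kinematics}: the $m_i$ and $s(\varphi)$ are any complex
numbers, subject only to the rule that $s(\varphi)$ depends just on the
partition of the vertices defined by $\varphi$. This includes all on-shell
conditions, thresholds and cancellations.

\begin{definition}
The \emph{Feynman matrix} $A$ has one column $(1,a)\in\ZZ\times\NN^n$ for
each exponent $a\in\supp\cG$. Let $W$ be the Weyl algebra with one variable
$z_a$ and one derivation $\partial_a$ for each column. Put
$E_0=\sum_a z_a\partial_a$ and $E_i=\sum_a a_i z_a\partial_a$ for
$i\in[n]$. For $\beta\in\CC^{n+1}$, the \emph{$A$-hypergeometric system}
$H_A(\beta)$ is the left ideal generated by the operators $E_i-\beta_i$,
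$0\le i\le n$, and by all $\partial^u-\partial^v$ with $Au=Av$. Its
\emph{rank} is the dimension of its space of holomorphic solutions near a
general point.
\end{definition}

\noindent
The parameter that belongs to \eqref{eq:LP} is
\[
\beta(D,\nu)=-(D/2,\nu_1,\dots,\nu_n).
\]
If $\rk A\le n$, the integral is \emph{scaleless} and is set to zero in
dimensional regularization. Otherwise, as we shall see, $\ZZ A=\ZZ^{n+1}$.
We write $\vol(A)$ for $n!$ times the Euclidean volume of the Newton
polytope of $\cG$. This is the number of series that one reads off from a
regular triangulation when $\beta$ is generic.

\bigskip\noindent
{\bf Question A:} Is the rank of the system of a Feynman integral equal to
$\vol(A)$?

\bigskip\noindent
For a general matrix, rank and volume agree when $\beta$ is generic, and
they agree for all $\beta$ when $\CC[\NN A]$ is Cohen--Macaulay
\cite{GKZ,Ado}. Otherwise the rank jumps at some parameters \cite{MMW}. The
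first jump was found in \cite{ST}, and jumps can be arbitrarily large
\cite{MW}, even exponentially large \cite{FF}. The results for generic
$\beta$ do not settle Question~A: in applications the $\nu_i$ are integers,
so that $\beta(D,\nu)$ moves on a very special line.

\medskip\noindent
Work on Question~A has therefore aimed at the Cohen--Macaulay property.
Tellander and Helmer \cite{TH} proved it for fully massive and for massless
graphs under genericity assumptions on the momenta. Walther \cite{Wal}
extended this to further cases, and one-loop graphs were treated in
\cite{DHPT}. Michaelsen and Tellander \cite{MT} characterized the property
for massive one-loop graphs, where it does not always hold. So this route
cannot cover all kinematics, and two questions remain.

\bigskip\noindent
{\bf Questions B:}
\begin{enumerate}
\item Can a rank jump survive dimensional regularization, that is, occur
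for some fixed $\nu$ and all $D$?
\item How large can the rank jumps of Feynman matrices be?
\end{enumerate}

\medskip\noindent
We answer the first question completely, for any number of loops.

\begin{theorem}\label{thm:main}
Let $A$ be the Feynman matrix of a connected bridgeless graph with $n$
edges and arbitrary kinematics, and assume $\rk A=n+1$. There are finitely
many affine-linear functions $\ell_1,\dots,\ell_r$ on $\CC^n$, with
rational coefficients, such that
\[
\rk H_A(\beta(D,\nu))=\vol(A)
\qquad\text{whenever } D\notin\{\ell_1(\nu),\dots,\ell_r(\nu)\}.
\]
In particular, there is an integer $M\geq1$ such that rank equals volume
for all $\nu\in\ZZ^n$ and all $D\notin\frac1M\ZZ$.
\end{theorem}

\noindent
Thus for $D=4-2\varepsilon$ with $\varepsilon\ne0$ small, no integral with
integer exponents has a rank jump. Concerning the second question, we show
that at $\varepsilon=0$ the jump can be about a quarter of the volume.

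\begin{theorem}\label{thm:jump}
For every $n\ge3$ the one-loop graph with $n$ edges has kinematics for
which $\vol(A)=2^n-1$ and
\[
\rk H_A(\beta(D,\nu))-\vol(A)=2^{n-2}-1
\]
whenever $\nu_n=0$ and $\nu_1+\dots+\nu_{n-1}=D$. This applies in
particular to $D=4$ and suitable $\nu\in\NN^n$.
\end{theorem}

\noindent
Both theorems concern the full system $H_A(\beta)$, in which all
coefficients of $\cG$ vary. We make no claim about its restriction to the
physical coefficients, nor that the jump in Theorem~\ref{thm:jump} is the
largest possible. The main point of the proof of Theorem~\ref{thm:main} is
that a face of the cone over $A$ whose span contains the $D$-axis must come
from contracting edges, and that no family of holes runs along such a face.
This needs only exchanges of edges in spanning forests.

\section{A rank-jumping triangle}

\noindent
We write $\overline{\NN A}=\ZZ A\cap\RR_{\ge0}A$ and call the points of
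$\overline{\NN A}\setminus\NN A$ \emph{holes}. The following example shows
how a hole gives rise to solutions. They are Laurent polynomials attached
to vertices of the Newton polytope, of the kind used by Matusevich and
Walther \cite{MW}.

\begin{example}\label{ex:triangle}
Take a triangle with nonzero masses for which only the coefficient of
$x_1x_2$ cancels. The general polynomial with this support is
\[
g=\sum_{i=1}^3(y_ix_i+z_ix_i^2)+w_1x_1x_3+w_2x_2x_3 ,
\]
and $h=(1,1,1,0)$ is a hole. For a vertex $a$ of the Newton polytope,
expand $\Psi=g\log(g/x^a)$ as a formal Laurent series around the term
$x^a$. Then $\partial_b\partial_c\Psi=x^{b+c}/g$, so all operators
$\partial^u-\partial^v$ in $H_A(h)$ annihilate $\Psi$. Since $g$ has no
term $x_1x_2$, the coefficient of $x_1x_2$ in $\Psi$ contains no logarithm,
and it satisfies the Euler equations with parameter $h$. The vertices
$x_3^2$ and $x_3$ give the solutions
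\[
\frac{w_1w_2}{z_3}\qquad\text{and}\qquad
\frac{y_1w_2+y_2w_1}{y_3}-\frac{y_1y_2z_3}{y_3^2}
\]
of $H_A(h)$. The case $n=3$ of Theorem~\ref{thm:jump} will show that this
system has rank $8$, while $\vol(A)=7$.
\end{example}

\noindent
To count the effect of holes we use Euler--Koszul homology. Assume
$\ZZ A=\ZZ^{n+1}$, and grade $R=\CC[\partial]$ by $\deg\partial_a=(1,a)$.
Put
\[
S=\CC[\NN A],\qquad \overline S=\CC[\overline{\NN A}],\qquad Q=\overline S/S .
\]
These are finitely generated graded $S$-modules, and $Q$ has a basis
indexed by the holes. For any such module $N$, let $\qdeg(N)$ be the
Zariski closure in $\CC^{n+1}$ of the set of its degrees. Let
$\cH_j(N;\beta)$ be the Koszul homology of the commuting endomorphisms
\[
P\otimes y\longmapsto P\,(E_i-\beta_i+\deg_i y)\otimes y,\qquad 0\le i\le n,
\]
of $W\otimes_RN$, where $y$ is homogeneous. Then
$\cH_0(S;\beta)=W/H_A(\beta)$. The next statement collects what we need
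from \cite[Sections 4--9]{MMW}, where degrees carry the opposite sign; see
also \cite{Ber}. Part (3) uses that $\overline S$ is Cohen--Macaulay
\cite{Hoc}.

\begin{theorem}[\cite{MMW}]\label{thm:EK}
Let $N$ be a finitely generated $\ZZ^{n+1}$-graded $S$-module and let
$\beta\in\CC^{n+1}$.
\begin{enumerate}
\item The modules $\cH_j(N;\beta)$ are holonomic. A short exact sequence of
graded modules induces a long exact sequence of them.
\item If $\beta\notin\qdeg(N)$, then $\cH_j(N;\beta)=0$ for all $j$.
\item $\cH_j(\overline S;\beta)=0$ for $j>0$, and
$\cH_0(\overline S;\beta)$ has rank $\vol(A)$. \qed
\end{enumerate}
\end{theorem}

\noindent
In particular there is an exact sequence
\[
0\to\cH_1(Q;\beta)\to W/H_A(\beta)\to\cH_0(\overline S;\beta)\to\cH_0(Q;\beta)\to0 .
\]
Rank is additive, so
\begin{equation}\label{eq:jump}
\rk H_A(\beta)-\vol(A)=\rk\cH_1(Q;\beta)-\rk\cH_0(Q;\beta).
\end{equation}

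\section{Excluding jumps in general dimension}

\noindent
Fix $\Gamma$ and its kinematics. We do not yet assume $\rk A=n+1$. Let
$\be_0,\be_1,\dots,\be_n$ be the standard basis of $\ZZ\times\ZZ^n$, so that
$\be_0$ spans the $D$-axis. A \emph{face} of $A$ is the set of columns on a
face of the cone $\RR_{\ge0}A$. For $X\subseteq[n]$ let $\one_X$ be its
indicator vector, and let $b_1(X)$ be the number of edges of $X$ outside a
maximal forest in $X$.

\medskip\noindent
We proceed in three steps. We first describe the monomials of $\cG$, then
find the faces whose span contains $\be_0$, and finally show that $\NN A$
becomes saturated when one of these faces is inverted.

\begin{lemma}\label{lem:support}
Every $a\in\supp\cG$ is of one of the following types.
\begin{enumerate}
\item[(i)] $a=\one_{[n]\setminus T}$ for a spanning tree $T$. All such
vectors lie in $\supp\cG$.
\item[(ii)] $a=\one_{[n]\setminus T}+\be_k$ for a spanning tree $T$ and an
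edge $k\notin T$. Whether such a vector lies in $\supp\cG$ depends only on
$k$.
\item[(iii)] $a=\one_{[n]\setminus\varphi}$ for a $2$-forest $\varphi$.
Whether such a vector lies in $\supp\cG$ depends only on the vertex
partition of $\varphi$.
\end{enumerate}
In particular, each exponent of $\cF$ is an exponent of $\cU$ plus a unit
vector.
\end{lemma}

\begin{proof}
With $L=b_1([n])$, the polynomials $\cU$ and $\cF$ are homogeneous of
degrees $L$ and $L+1$, so they do not cancel each other. This gives (i). A
term $m_k^2x_k\prod_{i\notin T}x_i$ of $\cF$ with $k\notin T$ determines $k$
and $T$, so its monomial has coefficient $m_k^2$. This gives (ii).

If $k\in T$, then $T\setminus\{k\}$ is a $2$-forest. Conversely, for a
$2$-forest $\varphi$, the set $\varphi\cup\{k\}$ is a spanning tree exactly
when $k$ lies in the cut $K$ between the two components. So the monomial
$\prod_{i\notin\varphi}x_i$ has coefficient
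$\sum_{k\in K}m_k^2-s(\varphi)$, which depends only on the partition. The
last claim follows since $K$ is not empty.
\end{proof}

\noindent
The next lemma rests on the exchange property of maximum-weight spanning
trees. For generic kinematics this property underlies the familiar
factorizations of $\cU$ and $\cF$ (see \cite{Bro}). What matters here is
that the exchanges we make are not affected by cancellations.

\begin{lemma}\label{lem:exchange}
Let $w\in\RR^n$ satisfy $w\cdot a\ge0$ for all $a\in\supp\cG$, and put
$\gamma=\{i: w_i>0\}$. If $a\in\supp\cG$ and $w\cdot a=0$, then
\[
\sum_{i\in\gamma}a_i=b_1(\gamma).
\]
\end{lemma}

\begin{proof}
Let $\psi$ be the tree $T$ or the $2$-forest $\varphi$ attached to $a$ in
Lemma~\ref{lem:support}. If $a-\be_k$ is an exponent of $\cU$, then
$-w_k=w\cdot(a-\be_k)\ge0$, so $k\notin\gamma$. In type (ii) this shows
that the doubled edge $k$ is not in $\gamma$. In type (iii) it shows that
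no edge of the cut is in $\gamma$. Hence, in all three types,
\[
\sum_{i\in\gamma}a_i=|\gamma\setminus\psi|,
\]
and the two ends of any edge of $\gamma$ lie in the same component of
$\psi$.

It remains to see that $\psi\cap\gamma$ is a maximal forest in $\gamma$.
If not, there is an edge $i\in\gamma\setminus\psi$ whose ends are not
connected in $\psi\cap\gamma$. The path in $\psi$ between these ends then
contains an edge $j\notin\gamma$. The forest
$\psi'=(\psi\setminus\{j\})\cup\{i\}$ defines the same vertex partition as
$\psi$. In type (ii) it still avoids $k$, because $k\notin\gamma$. By
Lemma~\ref{lem:support}, the vector $a'=a-\be_i+\be_j$ lies in $\supp\cG$.
But $w\cdot a'=w_j-w_i<0$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:positive}
Let $w$ be as in Lemma~\ref{lem:exchange}, and let $\Phi$ be the set of
columns $(1,a)$ with $w\cdot a=0$. If $\be_0\in\RR\Phi$, then $\Phi$
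contains a column of type {\rm(i)}, and $w_i\ge0$ for all $i$.
\end{lemma}

\begin{proof}
The linear form $c_1+\dots+c_n-(L+1)c_0$ vanishes on the columns of types
(ii) and (iii), but not on $\be_0$. So $\Phi$ contains a column of type
(i), say with tree $T$.

By Lemma~\ref{lem:exchange}, the form $\sum_{i\in\gamma}c_i-b_1(\gamma)c_0$
vanishes on $\Phi$. It therefore vanishes on $\be_0$, which means that
$b_1(\gamma)=0$. Applying Lemma~\ref{lem:exchange} to $T$ now gives
$\gamma\subseteq T$. So the weights $w_i$ with $i\notin T$ are at most
zero. Their sum is zero, and hence they all vanish.

Let $j\in T$. As $j$ is not a bridge, there is $i\notin T$ such that
$(T\setminus\{j\})\cup\{i\}$ is a spanning tree. The corresponding exponent
of $\cU$ has weight $w_j-w_i=w_j$. Thus $w_j\ge0$.
\end{proof}

\noindent
For $\sigma\subseteq[n]$ let $\Phi_\sigma$ be the face consisting of the
columns $(1,a)$ with $a_i=0$ for all $i\in\sigma$. If $\sigma$ is a forest,
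these are the monomials of the polynomial $\cG$ of the contracted graph
$\Gamma/\sigma$.

\begin{proposition}\label{prop:faces}
Let $\Phi$ be a face of $A$ with $\be_0\in\RR\Phi$. Then
$\Phi=\Phi_\sigma$ for a forest $\sigma$, and
\[
\ZZ\Phi=\ZZ\times\ZZ^{[n]\setminus\sigma}\times\{0\},\qquad
\NN A+\ZZ\Phi=\ZZ\times\ZZ^{[n]\setminus\sigma}\times\NN^{\sigma}.
\]
\end{proposition}

\begin{proof}
Let $\sigma$ be the set of edges $i$ such that $a_i=0$ for all
$(1,a)\in\Phi$. Consider the cone of linear forms that are nonnegative on
$A$ and zero on $\Phi$. Any such form kills $\be_0$, so it is given by a
vector $w\in\RR^n$. Its zero set in $A$ contains $\Phi$, and so $w\ge0$ by
Lemma~\ref{lem:positive}. Since $w$ vanishes on $\Phi$, it is supported on
$\sigma$. Conversely, every $w\ge0$ supported on $\sigma$ belongs to the
cone. The cone is therefore $\RR_{\ge0}^\sigma$, and duality of polyhedral
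cones gives
\[
\Phi=\Phi_\sigma,\qquad \dim\RR\Phi=n+1-|\sigma| .
\]
By Lemma~\ref{lem:positive} applied to $w=\one_\sigma$, the face $\Phi$
contains a column $(1,u)$ of type (i). Its tree contains $\sigma$, so
$\sigma$ is a forest.

\medskip\noindent
Next we compute $\ZZ\Phi$. The columns of type (i) in $\Phi$ correspond to
the spanning trees of $\Gamma/\sigma$, and any two of these are linked by a
sequence of exchanges of one edge. By Lemma~\ref{lem:support}, each other
column of $\Phi$ is a column of type (i) plus a unit vector, and that
column of type (i) again vanishes on $\sigma$. Consequently
\[
\ZZ\Phi=\ZZ\,(1,u)\oplus\Lambda,
\]
where $\Lambda$ is generated by some of the vectors $\be_i$ and
$\be_i-\be_j$ with $i,j\in[n]\setminus\sigma$. Form a graph on
$[n]\setminus\sigma$ and one extra vertex $\infty$, with an edge $i\infty$
for each generator $\be_i$ and an edge $ij$ for each generator
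$\be_i-\be_j$. As $\Lambda$ has rank $n-|\sigma|$, this graph is connected.
Summing with signs along a path from $i$ to $\infty$ shows that
$\be_i\in\Lambda$. This proves the first formula.

\medskip\noindent
Finally let $k\in\sigma$. Since $k$ is not a bridge, the forest
$\sigma\setminus\{k\}$ extends to a spanning tree of $\Gamma$ that avoids
$k$. The column of this tree is congruent to $\be_k$ modulo $\ZZ\Phi$. All
columns are nonnegative, so the second formula follows.
\end{proof}

\noindent
Take $\Phi=A$. Then $\sigma$ is empty, because every edge is missed by some
spanning tree. So $\be_0\in\RR A$ implies $\ZZ A=\ZZ^{n+1}$, as announced
in the introduction. In the scaleless case it follows that
$\be_0\notin\CC A$. For given $\nu$, the Euler equations are then
inconsistent for all but at most one $D$.

\medskip\noindent
We are now in a position to prove the first theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
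The graded prime ideals of $S$ correspond to the faces of $A$, the empty
face included. So $Q$ has a finite filtration by graded submodules whose
quotients are the rings $\CC[\NN\Phi_j]$ of certain faces
$\Phi_1,\dots,\Phi_r$, with generators in certain degrees
$b_j\in\ZZ^{n+1}$. Hence
\[
\qdeg(Q)=\bigcup_{j=1}^r\,(b_j+\CC\Phi_j).
\]

Suppose that $\be_0\in\RR\Phi_j$ for some $j$. By
Proposition~\ref{prop:faces}, the semigroup $\NN A+\ZZ\Phi_j$ contains
$\ZZ\times\NN^n$, and so it contains $\overline{\NN A}$. Thus $Q$ becomes
zero when the variables $\partial_a$ of $\Phi_j$ are inverted. But
localization is exact, and the subquotient $\CC[\NN\Phi_j]$ does not become
zero. This contradiction shows that $\be_0\notin\RR\Phi_j$ for all $j$.

We can therefore choose rational linear forms $\lambda_j$ that vanish on
$\Phi_j$ and satisfy $\lambda_j(\be_0)=1$. If
$\beta(D,\nu)\in b_j+\CC\Phi_j$, then applying $\lambda_j$ gives
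\[
D=\ell_j(\nu):=-2\lambda_j(b_j)-2\sum_{i=1}^n\lambda_j(\be_i)\,\nu_i .
\]
For every other $D$ we have $\beta(D,\nu)\notin\qdeg(Q)$. Then all
Euler--Koszul homology of $Q$ vanishes by Theorem~\ref{thm:EK}, and
\eqref{eq:jump} shows that rank equals volume. For $M$ we may take a common
denominator of the coefficients of the $\ell_j$.
\end{proof}

\noindent
The proof gives more than equality of ranks. It also determines the faces
for which the parameter can be resonant. Resonance along the faces that
come from contracting edges is used in \cite{BGH} to reduce Feynman
integrals; for general $D$ there is no other kind.

\begin{corollary}
Let $A$ be as in Theorem~\ref{thm:main}, let $\beta=\beta(D,\nu)$, and
suppose that $D\notin\QQ+\QQ\nu_1+\dots+\QQ\nu_n$. Then
\[
W/H_A(\beta)\cong\cH_0(\overline S;\beta).
\]
Moreover, every face $\Phi$ with $\beta\in\ZZ^{n+1}+\CC\Phi$ is of the form
$\Phi_\sigma$, where $\sigma$ is a forest and $\nu_i\in\ZZ$ for all
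$i\in\sigma$.
\end{corollary}

\begin{proof}
We have just seen that the Euler--Koszul homology of $Q$ vanishes at
$\beta$, so the isomorphism follows from the sequence preceding
\eqref{eq:jump}. Let $\beta\in\ZZ^{n+1}+\CC\Phi$. If $\be_0\notin\RR\Phi$,
apply a rational form that vanishes on $\Phi$ but not on $\be_0$. This puts
$D$ into $\QQ+\sum_i\QQ\nu_i$, contrary to the hypothesis. So
$\be_0\in\RR\Phi$, and Proposition~\ref{prop:faces} applies.
\end{proof}

\section{Constructing exponential jumps}

\noindent
For the rest of the article let $n\ge3$ and let $\Gamma$ be the cycle with
$n$ edges. Its $2$-forests are the complements of the pairs $\{i,j\}$, and
the corresponding invariant is $(q_i-q_j)^2$, where $q_i$ is the external
momentum routed through edge $i$. As usual in dimensional regularization,
we do not restrict the dimension of the space spanned by the $q_i$. Choose
$q_1,\dots,q_{n-1}$ orthonormal, $q_n=0$, and all $m_i=1$. Then
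\[
\cG=\sum_{i=1}^n x_i+\sum_{i=1}^n x_i^2+x_n\sum_{i=1}^{n-1}x_i .
\]
For $n=3$ this is the support in Example~\ref{ex:triangle}. The Newton
polytope is $\{a\in\RR_{\ge0}^n: 1\le a_1+\dots+a_n\le2\}$, so
$\vol(A)=2^n-1$.

\medskip\noindent
It is convenient to replace the coordinate $c_0$ by
$c_*=2c_0-c_1-\dots-c_n$, and from now on $\be_1,\dots,\be_n,\be_*$ is the
basis belonging to the new coordinates. The lattice consists of the integer
vectors $(c_1,\dots,c_n,c_*)$ with even sum. The cone is given by $c\ge0$
and $c_*\le c_1+\dots+c_n$. The columns are
\[
\be_i+\be_*\ \ (i\le n),\qquad 2\be_i\ \ (i\le n),\qquad \be_i+\be_n\ \ (i<n).
\]
So $S$ is the edge ring of a graph with loops, and its holes are of the
kind familiar from the odd cycle condition \cite{OH}. We need them exactly.
Put
\[
h(c)=c_n+c_*,\qquad o(c)=\#\{i<n: c_i\text{ is odd}\}.
\]

\begin{lemma}\label{lem:holes}
A point $c\in\overline{\NN A}$ is a hole if and only if $o(c)>h(c)$.
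\end{lemma}

\begin{proof}
Each column satisfies $o\le h$. As $o$ is subadditive and $h$ is additive,
so does each element of $\NN A$.

Conversely, assume $o(c)\le h(c)$. Put $C=c_1+\dots+c_{n-1}$ and
$t=\min(C,h(c))$. The numbers $C$, $o(c)$, $h(c)$ have the same parity, and
$o(c)\le t\le C$. So there are integers $0\le t_i\le c_i$, $i<n$, with
$t_i\equiv c_i\pmod 2$ and $\sum_i t_i=t$. For each $i<n$ subtract from $c$
a total of $t_i$ columns of the forms $\be_i+\be_*$ and $\be_i+\be_n$, using
the first form as long as the $*$-coordinate is positive. Since
$t\le h(c)$, no coordinate becomes negative. Then subtract $(c_i-t_i)/2$
copies of $2\be_i$ for each $i<n$.

What is left is $c_n'\be_n+c_*'\be_*$ with $c_n',c_*'\ge0$ of equal parity.
If $c_*'>0$, then $t<c_*\le h(c)$. In that case $t=C$ and $c_n'=c_n$, and
$c_*'=c_*-C\le c_n$ because $c$ lies in the cone. So $c_*'\le c_n'$ in
every case, and the remainder is a sum of copies of $\be_n+\be_*$ and
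$2\be_n$.
\end{proof}

\noindent
The computation that follows is an instance of Berkesch's method \cite{Ber}
for a jump supported on a single face. Let $z_i$ and $\partial_i$ denote
the variable and the derivation of the column $2\be_i$, for $i<n$.

\begin{lemma}\label{lem:homology}
If $\beta_n=\beta_*=0$, then
\[
\rk\cH_0(Q;\beta)=2^{n-2}-1,\qquad \rk\cH_1(Q;\beta)=2\,(2^{n-2}-1).
\]
\end{lemma}

\begin{proof}
The holes with $h(c)\ge1$ span a submodule $Q'$ of $Q$. By
Lemma~\ref{lem:holes} they satisfy $1\le h(c)\le n-2$, so $\qdeg(Q')$ lies
in the union of the hyperplanes $h=1,\dots,h=n-2$. Since $h(\beta)=0$,
Theorem~\ref{thm:EK} lets us replace $Q$ by $Q/Q'$.

The holes with $h(c)=0$ are the vectors in $\NN^{n-1}\times\{(0,0)\}$ whose
odd coordinates form a nonempty set $I\subseteq[n-1]$ of even size. There
are $2^{n-2}-1$ such sets. All columns other than $2\be_1,\dots,2\be_{n-1}$
have $h\ge1$, and so they act by zero on $Q/Q'$. Therefore
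\[
Q/Q'=\bigoplus_I N_I,
\]
where $N_I$ is free of rank one over $\CC[\partial_1,\dots,\partial_{n-1}]$
on a generator $y_I$ of degree $\one_I$.

The module $W\otimes_RN_I$ is generated by $1\otimes y_I$. It is the tensor
product over $\CC$ of the Weyl algebra in $z_1,\dots,z_{n-1}$ with the
polynomial ring in the remaining variables. A linear change of the Euler
operators does not affect Koszul homology, so we may use those of the new
coordinates. The operators $E_n$ and $E_*$ involve only derivations that
kill $y_I$. Since $\beta$ and $\deg y_I$ vanish in these two coordinates,
the corresponding two endomorphisms are zero. For $i<n$, the $i$th
endomorphism is right multiplication by
\[
2z_i\partial_i-\beta_i+(\one_I)_i .
\]
These $n-1$ operators are nonzero and involve separate variables. Their
Koszul complex is thus a tensor product of injective maps, and its only
homology is the cokernel $P_I$. The module $P_I$ has rank one: its
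solutions are the multiples of $\prod_{i<n}z_i^{(\beta_i-(\one_I)_i)/2}$.
Taking the two zero maps into account, we get
$\cH_j(N_I;\beta)\cong P_I\otimes\bigwedge^j\CC^2$. Summing over $I$ proves
the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:jump}]
In the new coordinates, $\beta=\beta(D,\nu)$ has
\[
\beta_n=-\nu_n,\qquad \beta_*=\nu_1+\dots+\nu_n-D .
\]
Both vanish under the hypotheses of the theorem. By \eqref{eq:jump} and
Lemma~\ref{lem:homology},
\[
\rk H_A(\beta)-\vol(A)=2\,(2^{n-2}-1)-(2^{n-2}-1)=2^{n-2}-1 .
\]
For $D=4$ one can take $\nu=(2,2,0,\dots,0)$.
\end{proof}

\end{document}
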